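\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Law{{\mathcal L}}
\def\TV{{\rm TV}}
\def\HS{{\rm HS}}
\def\Tr{{\rm Tr}\,}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Berry--Esseen bounds of order $1/n$\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For typical weights, a weighted sum of $n$ independent isotropic random vectors in $\R^d$ is shown to be normal over all convex sets up to an error $c\beta_4/n$, with $c$ independent of $d$. Under a correlation-type condition, the approximation persists in dimensions almost as large as $n$.
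\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ ($n\ge2$) be random vectors in $\R^d$ which are isotropic, that is, have mean zero and identity covariance matrix. To each point $\theta$ of the unit sphere $S^{n-1}$ we attach the vector
$$
S_\theta=\theta_1X_1+\dots+\theta_nX_n,
$$
and compare it with a standard normal vector $Z$ in $\R^d$ in the distance
$$
\rho(U,V)=\sup\big\{|\P\{U\in A\}-\P\{V\in A\}|:\ A\subset\R^d\ \text{convex and Borel}\big\}.
$$
Integration over the uniform distribution of $\theta$ is denoted by $\E_\theta$.

For independent summands and fixed weights, the role of the dimension is now well understood. Bentkus [Be] bounded $\rho(S_\theta,Z)$ by $cd^{1/4}\sum|\theta_k|^3\,\E|X_k|^3$, and Ling [L] has recently removed the factor $d^{1/4}$. Fourth-moment bounds were obtained by Fang and Koike [F-K] and sharpened by Zhilova [Z]. For i.i.d.\ summands whose coordinates have bounded fourth moments, the worst-case error with equal weights is of order $d/\sqrt n$. Lattice distributions show that such bounds cannot decay faster than $1/\sqrt n$.

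Typical weights do better. Put
$$
\beta_4=\frac1n\sum_{k=1}^n\E\,|X_k|^4 .
$$
Klartag and Sodin [K-S] for $d=1$, and Ayvazyan and Ulyanov [A-U] for general $d$, proved that independent summands satisfy
\begin{equation}\label{KS}
\E_\theta\,\rho(S_\theta,Z)\le C_d\,\frac{\beta_4}{n}.
\end{equation}
Results of this kind underlie the randomized tests of Puchkin and Ulyanov [P-U]. The constant $C_d$ is not specified, and to our knowledge its order of growth has remained open. Thus it was not known whether the gain from typical weights survives when $d$ grows like a power of $n$. The first theorem settles this question.

\begin{theorem}\label{T1}
If $X_1,\dots,X_n$ are independent and isotropic in $\R^d$, then
$$
\E_\theta\,\rho(S_\theta,Z)\le c\,\frac{\beta_4}{n},
$$
where $c$ is an absolute constant.
\end{theorem}

As an example, take $n$ independent observations falling into $d+1$ cells with probabilities $p_j$, and let $X_k$ be the standardized vector of cell indicators. For equal weights, $|S_\theta|^2$ is Pearson's statistic. Since $\beta_4\le\sum_j1/p_j$, its weighted version follows the $\chi^2_d$ law up to an average error $c\sum_j(np_j)^{-1}$, whatever the number of cells.

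One always has $\beta_4\ge d^2$, so Theorem \ref{T1} is informative for $d=o(\sqrt n)$. To pass this barrier, we use two functionals from the work of Bobkov, Chistyakov and G\"otze [B-C-G] on scalar sums. For an isotropic vector $X$ with an independent copy $Y$, they are
$$
m_4=\frac1{\sqrt d}\,\big(\E\,\ip XY^4\big)^{1/4},\qquad
M_4=\sup_{|u|=1}\big(\E\,\ip Xu^4\big)^{1/4}.
$$

\begin{theorem}\label{T2}
Let $X_1,\dots,X_n$ be independent copies of an isotropic vector $X$ in $\R^d$. For all $b\ge1$, with an absolute constant $c$,
$$
\E_\theta\,\rho(S_\theta,Z)\le c\,\Big(m_4^2\,\frac dn+\Big(\frac{b\log^2n}{n}\Big)^2+\E\,(n+|X|^2)\,1_{\{|X|^2>b\}}\Big).
$$
\end{theorem}

In particular, if $|X|^2\le2d$ a.s., then for all $n$ and $d$
\begin{equation}\label{C1}
\E_\theta\,\rho(S_\theta,Z)\le c\,\frac{d^{3/2}}n
\end{equation}
and
\begin{equation}\label{C2}
\E_\theta\,\rho(S_\theta,Z)\le c\,\big(M_4^4+\log^2(2d)\big)\,\frac dn .
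\end{equation}
The logarithm in \eqref{C2} may be deleted when $d\le n/\log^4n$. No symmetry or smoothness of $X$ is assumed.

The examples in Section 10 provide matching lower bounds. The best constant in front of $1/n$ has order exactly $d^2$ in the class $\E|X|^4\le2d^2$, and exactly $d^{3/2}$ in the class $|X|^2\le2d$. Under the further condition $M_4\le2$, its order lies between $d$ and $d\log^2(2d)$. We have not been able to close this logarithmic gap.

The proof of Theorem \ref{T2} goes through a statement about dependent summands, in which only the lengths of the vectors are restricted.

\begin{theorem}\label{T3}
Let $a_1,\dots,a_n\in\R^d$ satisfy $\sum a_k=0$, $\frac1n\sum a_ka_k^T=I$ and $|a_k|^2\le b$. If $X_k=a_{\pi(k)}$ for a uniform random permutation $\pi$, then with an absolute constant $c$
$$
\E_\theta\,\rho(S_\theta,Z)\le c\,\sqrt{\frac bn}\,\log n .
$$
\end{theorem}

Here the law of $S_\theta$ is the permutation distribution of the standardized least squares estimator with design $(a_k)$ and response $\theta$. For normal responses and $b=O(d)$, it is therefore close to Gaussian as long as $d=o(n/\log^2n)$. This fails for $d=n-1$, when $|S_\theta|$ is constant. For arbitrary fixed scores, see [B-G] and [F-R]; the explicit bounds known to us there restrict $d$ to a fractional power of $n$.

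Our starting point is the main device of [B-C-G]. There the mean square over $\theta$ of the characteristic function of $S_\theta$ is written as the expectation of a kernel at two independent copies of the data. Regularity of typical sums then follows because the two copies are rarely close to each other. We apply this device to densities in $\R^d$. The kernel becomes the reciprocal of a determinant, and the work consists in bounding its expectation with no loss in the dimension.

Section 2 collects the properties of the functionals, and Section 3 contains the determinant formula. It is estimated for random signs in Section 4 and for random permutations in Section 5. Smoothing inequalities and the proof of Theorem \ref{T3} are given in Section 6. Sums with a Gaussian component are treated in Section 7. Theorems \ref{T1} and \ref{T2} are proved in Sections 8 and 9, and the lower bounds come last.

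\section{Moment and correlation-type functionals}

The letter $c$ denotes positive absolute constants which may vary from place to place. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm of a tensor, $\|\cdot\|_\TV$ for the total variation norm of a signed measure, and $\Law(U)$ for the law of $U$. Put $\Phi_\tau=N(0,\tau^2I)$.

The distance $\rho$ is invariant under invertible affine maps. By inner regularity, it may be computed over compact convex sets. We also recall a standard consequence of Pinsker's inequality:
\begin{equation}\label{Pin}
\|N(a,C)-N(0,I)\|_\TV\le c\,\big(|a|+\|C-I\|_\HS\big).
\end{equation}

An independent copy turns norms of moment tensors into correlations:
\begin{equation}\label{tens}
\|\E X^{\otimes p}\|_\HS^2=\E\,\ip XY^p .
\end{equation}

\begin{proposition}\label{P2}
For an isotropic vector $X$ in $\R^d$ with finite fourth moment, we have $1\le m_4\le M_4^2$ and
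$$
\|\E X^{\otimes3}\|_\HS^2\le\E|X|^4\le d^2m_4^4 .
$$
If $|X|^2\le b$ a.s., then $m_4^2\le b/\sqrt d$.
\end{proposition}

\begin{proof}
Put $\omega=\ip XY$, so that $\E\omega^4=d^2m_4^4$ and $\E(\omega^2|X)=|X|^2$. By Jensen's inequality, $d^2\le\E|X|^4\le\E\omega^4$. As in [B-C-G], $\E\omega^4\le M_4^4\,\E|Y|^4\le M_4^8d^2$. Next, $|\omega|\le\frac12(|X|^2+|Y|^2)$ gives $\E\omega^3\le\E\,\omega^2|X|^2=\E|X|^4$. In the bounded case, $\E\omega^4\le b^2\,\E\omega^2=b^2d$.
\end{proof}

\section{Mean square of the densities}

It is convenient to use Gaussian weights $g=(g_1,\dots,g_N)\sim N(0,I)$, independent of everything else. From now on, all laws and distances are taken conditionally on $g$, and $\E_g$ is the average over $g$.

\begin{proposition}\label{P3}
Let $A$ be a random $d\times N$ matrix such that $AA^T$ is non-random, and let $A'$ be an independent copy of it. Let $\xi\sim N(0,K)$ be independent of $A$, with $K$ positive definite, and put $C=AA^T+K$. Then
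$$
\E_g\,\|\Law(Ag+\xi)-N(0,C)\|_\TV^2\le\E\,\frac{\det C}{\det(C-AA'^T)}-1 .
$$
\end{proposition}

\begin{proof}
After a linear change of variables, $C=I$. Then $B=AA'^T$ satisfies $\|B\|<1$. Let $p_g$ be the density of $Ag+\xi$ given $g$, and let $\varphi$ be the standard normal density. With an independent copy $\xi'$ of $\xi$, we have
$$
\E_g\,p_g(x)^2=\E\,q(x,x),
$$
where $q$ is the density of the pair $(Ag+\xi,A'g+\xi')$ for fixed $A,A'$ and random $g$. This pair is Gaussian, with standard marginals and cross-covariance $B$. Hence $q(x,x)/\varphi(x)$ is the density of $N(0,I-BB^T)$ at the point $(I-B)x$. Integration over $x$ yields
\begin{equation}\label{key}
\E_g\int\frac{p_g(x)^2}{\varphi(x)}\,dx=\E\,\frac1{\det(I-B)} .
\end{equation}
By Cauchy's inequality, $(\int|p_g-\varphi|)^2\le\int p_g^2/\varphi-1$.
\end{proof}

The last integration is the classical computation of the trace of Mehler's kernel. Second moments of densities were used for Gaussian projections by Reeves [R].

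The symmetric part of $C-AA'^T$ equals $K+\frac12(A-A')(A-A')^T$. It plays the role of the squared distance between the two copies in [B-C-G]. The noise $\xi$ will be very small, so the determinant can be close to zero.

\section{Sums with random signs}

We use the geometric form of the Brascamp--Lieb inequality (see [Bar]). If $P_k$ are orthogonal projections onto subspaces $E_k$ of a Euclidean space and $\sum c_kP_k=I$ with $c_k>0$, then for measurable $f_k\ge0$
\begin{equation}\label{BL}
\int\prod_kf_k(P_kz)^{c_k}\,dz\le\prod_k\Big(\int_{E_k}f_k\Big)^{c_k}.
\end{equation}
Its application below follows Ball's treatment of sections of the cube [Ba].

\begin{proposition}\label{P4}
Let $x_1,\dots,x_N$ be non-zero vectors in $\R^d$ with $\sum x_kx_k^T=I$, and put $c_k=|x_k|^2$. Let $\ep_k$ be symmetric signs and $\zeta_k$ standard normal variables, all independent. Then, for some non-random matrix $C\ge I$,
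$$
\E_g\,\Big\|\Law\Big(\sum_kg_k\ep_kx_k+\sum_kc_k^{7/2}\zeta_kx_k\Big)-N(0,C)\Big\|_\TV\le c\,\Big(\sum_kc_k^2\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
Note that $c_k\le1$ and $\sum c_k=d$. We may assume that $\sum c_k^2\le1$. Apply Proposition \ref{P3} to the matrix $A$ with columns $\ep_kx_k$ and to $K=\sum c_k^7x_kx_k^T$. Then $C=I+K$, $\det C\le\exp(\sum c_k^8)$, and
$$
M:=C-AA'^T=\sum_k(1-\ep_k\ep_k'+c_k^7)\,x_kx_k^T .
$$
Write
$$
\frac1{\det M}=\pi^{-d}\int_{\R^d}\int_{\R^d}e^{-\ip{Mu}u-\ip{Mv}v}\,du\,dv .
$$
Let $E_k\subset\R^{2d}$ be the plane spanned by $(x_k,0)$ and $(0,x_k)$, so that $\sum c_kP_k=I$. The expectation of the integrand at $z=(u,v)$ equals $\prod f_k(P_kz)^{c_k}$, where
$$
f_k(z)=\Big(\frac{1+e^{-2c_k|z|^2}}2\Big)^{1/c_k}e^{-c_k^7|z|^2}.
$$
By \eqref{BL} and polar coordinates,
$$
\E\,\frac1{\det M}\le\prod_kJ(c_k)^{c_k},\qquad
J(a)=\int_0^\infty\Big(\frac{1+e^{-2as}}2\Big)^{1/a}e^{-a^7s}\,ds .
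$$
For $as\le1$, the inequality $\cosh y\le e^{y^2/2}$ bounds the last integrand by
$$
e^{-s+as^2/2}\le e^{-s}+\tfrac12\,as^2e^{-s/2}.
$$
For $as>1$, it is at most $e^{-1/(2a)}e^{-a^7s}$. Consequently,
$$
J(a)\le1+8a+a^{-7}e^{-1/(2a)}\le1+ca,\qquad 0<a\le1 .
$$
Thus $\E\,(\det C/\det M)\le\exp(c\sum c_k^2)$, and Proposition \ref{P3} gives the claim.
\end{proof}

\section{Sums with permuted summands}

For vectors of equal length, Proposition \ref{P4} requires $d^2\ll N$. Permutations allow a much larger dimension.

\begin{proposition}\label{P5}
There is an absolute constant $c_0>0$ with the following property. Let $x_1,\dots,x_N\in\R^d$, $N\le n$, satisfy
$$
\sum_kx_k=0,\qquad\sum_kx_kx_k^T=I,\qquad|x_k|^2\le\lambda\le\frac{c_0}{\log^2n}.
$$
Let $\pi$ be a uniform permutation, independent of $Z$, and put $\alpha=n^{-4}$. Then
$$
\E_g\,\Big\|\Law\Big(\sum_kg_kx_{\pi(k)}+\alpha Z\Big)-N\big(0,(1+\alpha^2)I\big)\Big\|_\TV\le c\sqrt{\lambda\log n}.
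$$
\end{proposition}

The hypotheses imply $d<N$ and $\lambda\ge1/n$. We take $c_0$ so small that $\lambda\le1/32$. By Proposition \ref{P3}, we have to bound $\E\det(I-rB)^{-1}$, where
$$
r=\frac1{1+\alpha^2},\qquad B=\sum_kx_{\pi(k)}x_{\pi'(k)}^T,\qquad\|B\|\le1,
$$
and $\pi'$ is an independent copy of $\pi$.

Reveal the pairs $(\pi(k),\pi'(k))$ one at a time, and let $\E_{k-1}$ be the conditional expectation before step $k$. At that moment each permutation has $N_k=N-k+1$ unused vectors. If $\bar x$ and $\bar x'$ are their respective means, then
$$
\E_{k-1}B=\sum_{j<k}x_{\pi(j)}x_{\pi'(j)}^T+N_k\,\bar x\,\bar x'^T .
$$
Put $u_k=x_{\pi(k)}-\bar x$ and $v_k=x_{\pi'(k)}-\bar x'$. Step $k$ changes the two means by $-u_k/(N_k-1)$ and $-v_k/(N_k-1)$. Since $\E B=0$, it follows that
$$
B=\sum_{k=1}^{N-1}\Delta_k,\qquad\Delta_k=\frac{N_k}{N_k-1}\,u_kv_k^T,\qquad\|\Delta_k\|\le8\lambda .
$$
Given the past, $u_k$ and $v_k$ are independent and centered. Moreover,
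\begin{equation}\label{uv}
\E_{k-1}\,u_ku_k^T\le\frac1{N_k}\,I,\qquad\E_{k-1}|u_k|^2\le\lambda,
\end{equation}
and likewise for $v_k$. Note also that $\sum_{k<N}1/N_k\le\log n$.

We trim this martingale so as to keep its norm at most $1/4$. Let $T_0=0$ and $T_k'=T_{k-1}+\Delta_k$. If $\|T_k'\|\le1/4$, put $T_k=T_k'$. Otherwise, obtain $T_k$ by removing the leading term in the singular value decomposition of $T_k'$. Since $\Delta_k$ has rank at most one, the second singular value of $T_k'$ does not exceed $\|T_{k-1}\|$. By induction,
$$
\|T_k\|\le\tfrac14,\qquad\|T_k'\|\le\tfrac12 .
$$
Let $\ell_k$ be the number of removals in the first $k$ steps, and put $\ell=\ell_{N-1}$, $T=T_{N-1}$. Then $B-T$ has rank at most $\ell$.

\begin{lemma}\label{L52}
We have $\E\,4^{-\ell}\det(I-rT)^{-2}\le e^{64\lambda\log n}$.
\end{lemma}

\begin{proof}
The formula for a rank one perturbation gives
$$
\det(I-rT_k')=(1-w)\det(I-rT_{k-1}),\qquad
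w=\frac{rN_k}{N_k-1}\,\ip{v_k}{(I-rT_{k-1})^{-1}u_k}.
$$
The inverse matrix has norm at most $4/3$. Hence $|w|\le1/2$, $\E_{k-1}w=0$ and, by \eqref{uv}, $\E_{k-1}w^2\le8\lambda/N_k$. Since $(1-w)^{-2}\le1+2w+8w^2$ for $|w|\le1/2$,
$$
\E_{k-1}\det(I-rT_k')^{-2}\le e^{64\lambda/N_k}\det(I-rT_{k-1})^{-2}.
$$
If a removal occurs, the same formula shows that $\det(I-rT_k')\le\frac53\det(I-rT_k)$. A removal thus multiplies $\det^{-2}$ by less than $4$. It remains to iterate over $k$.
\end{proof}

Next we show that each removal is very unlikely. The argument uses the Golden--Thompson inequality $\Tr e^{M+D}\le\Tr(e^Me^D)$ for symmetric matrices, in the manner of Ahlswede and Winter [A-W], on all exterior powers at once. For a related use of exterior powers, see [H].

\begin{lemma}\label{L53}
If $c_0$ is small enough, then $\E\,(25n^{16})^\ell\le e^{2/n}$.
\end{lemma}

\begin{proof}
For a symmetric matrix $M$ of order $2d$, let $M^{[m]}$ act on $\bigwedge^m\R^{2d}$ by
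$$
M^{[m]}(y_1\wedge\dots\wedge y_m)=\sum_iy_1\wedge\dots\wedge My_i\wedge\dots\wedge y_m .
$$
Wedge products of eigenvectors of $M$ diagonalize $M^{[m]}$, and the eigenvalues add. So the map $M\mapsto M^{[m]}$ is linear and order preserving, $I^{[m]}=mI$, and
\begin{equation}\label{ext}
\det(I+ze^M)=\sum_{m=0}^{2d}z^m\,\Tr\exp(M^{[m]}).
\end{equation}
For a $d\times d$ matrix $S$ and $z>0$, put
$$
H(S)=\begin{pmatrix}0&S\\S^T&0\end{pmatrix},\qquad
\Psi(S,z)=\det\big(I+ze^{tH(S)}\big),\qquad t=\frac1{32\lambda\log n}.
$$
The eigenvalues of $H(S)$ are the singular values of $S$, taken with both signs.

The matrix $D=tH(\Delta_k)$ has eigenvalues $a,-a,0,\dots,0$, with $0\le a\le8\lambda t\le1$. Comparing eigenvalues in the common eigenbasis, we see that $\|D^{[m]}\|\le1$ and $(D^{[m]})^2\le(D^2)^{[m]}$. Therefore
$$
\exp(D^{[m]})\le I+D^{[m]}+(D^2)^{[m]}.
$$
The matrix $H(uv^T)^2$ is block diagonal, with blocks $|v|^2uu^T$ and $|u|^2vv^T$. By \eqref{uv}, $\E_{k-1}D^2\le h_kI$ with $h_k=4\lambda t^2/N_k$. As $\E_{k-1}D=0$, we get $\E_{k-1}\exp(D^{[m]})\le e^{mh_k}I$. The Golden--Thompson inequality and \eqref{ext} now give
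\begin{equation}\label{step}
\E_{k-1}\Psi(T_k',z)\le\Psi(T_{k-1},ze^{h_k}).
\end{equation}

Put $z_k=n^{-2}e^{-(h_1+\dots+h_k)}$, so that $n^{-2}e^{-t/8}\le z_k\le1$. A removal replaces two eigenvalues $\pm s$ of $H(T_k')$, where $s>1/4$, by zeros. In that case
$$
\frac{\Psi(T_k',z_k)}{\Psi(T_k,z_k)}=\frac{(1+z_ke^{ts})(1+z_ke^{-ts})}{(1+z_k)^2}\ge\frac{e^{t/8}}{4n^2}\ge25n^{16},
$$
where the last step holds for small $c_0$, because $t\ge(\log n)/(32c_0)$. Together with \eqref{step}, this shows that $(25n^{16})^{\ell_k}\Psi(T_k,z_k)$ is a supermartingale. Its initial value is $(1+n^{-2})^{2d}\le e^{2/n}$, and $\Psi\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
The matrix $(I-rT)(I-rB)^{-1}$ differs from $I$ by a matrix of rank at most $\ell$. Its norm is at most $\frac54(1-r)^{-1}\le\frac52n^8$. Hence its determinant is at most $(\frac52n^8)^\ell$, that is,
$$
\det(I-rB)^{-1}\le(5n^8)^\ell\cdot2^{-\ell}\det(I-rT)^{-1}.
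$$
By Cauchy's inequality and Lemmas \ref{L52} and \ref{L53},
$$
\E\det(I-rB)^{-1}\le\exp\Big(\frac1n+32\lambda\log n\Big)\le1+c\lambda\log n .
$$
Now apply Proposition \ref{P3}.
\end{proof}

\section{Smoothing inequalities. Proof of Theorem \ref{T3}}

For the rest of the paper, fix $\sigma=1/6$. By a \emph{noise} we mean a finite sum $\xi=\sum\zeta_iy_i$ with non-random vectors $y_i\ne0$ and independent standard normal variables $\zeta_i$, which are independent of everything else. Its \emph{size}, in this representation, is $\sum|y_i|^{1/2}$. The sizes of independent noises add. The next lemma removes a noise at a cost that does not involve $d$.

\begin{lemma}\label{L61}
Let $\xi$ be a noise of size $s$, and suppose that $\Law(U+\xi)=\Phi_\sigma*\kappa+\nu$ for finite signed measures $\kappa$ and $\nu$. Then for every compact convex set $A$
$$
|\P\{U\in A\}-(\Phi_\sigma*\kappa)(A)|\le\|\nu\|_\TV+(1+6\|\kappa\|_\TV)\,s .
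$$
\end{lemma}

\begin{proof}
Let $Q$ be the Minkowski sum of the segments $|y_i|^{-1/2}[-y_i,y_i]$. By Markov's inequality,
$$
\P\{\xi\notin Q\}\le\sum_i\P\{|\zeta_i|>|y_i|^{-1/2}\}\le s .
$$
The sets $A^+=A+Q$ and $A^-=\{x:x+Q\subset A\}$ are compact and convex, and
$$
\P\{U+\xi\in A^-\}-s\le\P\{U\in A\}\le\P\{U+\xi\in A^+\}+s .
$$
Suppose first that $Q$ is a single segment $[-y,y]$. A line parallel to $y$ meets each of the sets $A^+\setminus A$ and $A\setminus A^-$ in length at most $2|y|$. So both have $\Phi_\sigma$-measure at most $2|y|/(\sigma\sqrt{2\pi})\le6|y|$. Adding or subtracting the segments one after another, we obtain the bound $6s$ for general $Q$. It holds for all translates of $A$, and may therefore be integrated against $|\kappa|$.
\end{proof}

When several independent parts of a sum are close to Gaussian, their errors multiply. This is the principle of Bergstr\"om's expansion [Ber].

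\begin{lemma}\label{L62}
Let $U=U_1+\dots+U_p$ be a sum of $p\le4$ independent random vectors. Let $\xi_j$ be noises of sizes $s_j$, and let $\gamma_j$ be Gaussian measures with arbitrary means and covariance matrices at least $\sigma^2I$. Put $\eta_j=\|\Law(U_j+\xi_j)-\gamma_j\|_\TV$. If $V$ and $W$ are independent of $U$, then
$$
\rho(U+V,U+W)\le c\,\|\Phi_\sigma*(\Law(V)-\Law(W))\|_\TV+c\sum_js_j+2\prod_j\eta_j .
$$
\end{lemma}

\begin{proof}
Write $\Law(U_j+\xi_j)=\gamma_j+\nu_j$ and expand the convolution over $j$. Every term except $\nu=\nu_1*\dots*\nu_p$ has $\Phi_\sigma$ as a factor. Thus Lemma \ref{L61} applies with $\xi=\sum\xi_j$, $\|\kappa\|_\TV\le3^4$ and $\|\nu\|_\TV\le\prod\eta_j$. Use it for the sets $A-x$, and integrate over $x$ against $\Law(V)-\Law(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $b\log^2n\le c_0n$. Note that $d\le b$. Put $x_k=a_k/\sqrt n$, $\lambda=b/n$ and $U=\sum g_kx_{\pi(k)}$. The noise $\alpha Z$ has size $d/n^2$. By Proposition \ref{P5} and Lemma \ref{L61},
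$$
\E_g\,\rho\big(U,\sqrt{1+\alpha^2}\,Z\big)\le c\sqrt{\lambda\log n}.
$$
The vector $\theta=g/|g|$ is uniform on the sphere, and $\rho(S_\theta,Z)=\rho(U,|g|Z/\sqrt n)$. By \eqref{Pin}, replacing one Gaussian vector by the other costs on average at most
$$
c\sqrt d\,\Big(\alpha^2+\E_g\Big|\frac{|g|^2}n-1\Big|\Big)\le c\sqrt\lambda . \qedhere
$$
\end{proof}

\section{Sums with a Gaussian component}

From now on the vectors $X_k$ are independent and isotropic, with finite fourth moments. For real weights $t_k$ and a set of indices $J$, put
$$
V_J=\sum_{k\in J}t_kX_k,\qquad W_J\sim N\Big(0,\sum_{k\in J}t_k^2\,I\Big),
$$
with $W_J$ independent of all other vectors, and
$$
\delta(J)=\|\Phi_\sigma*(\Law(V_J)-\Law(W_J))\|_\TV .
$$
We estimate $\delta(J)$ by the usual Gaussian interpolation (cf.\ [G], [F-K]).

\begin{lemma}\label{L71}
With $\Gamma_k=\E X_k^{\otimes3}$ and $R_k=\E|X_k|^4$,
$$
\delta(J)\le c\,\Big\|\sum_{k\in J}t_k^3\,\Gamma_k\Big\|_\HS+c\sum_{k\in J}t_k^4R_k .
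$$
If the $X_k$ are copies of a vector $X$ with $|X|^2\le b$, the same holds with $R_k=d\,m_4^2\,e^{36bt_k^2}$.
\end{lemma}

\begin{proof}
For a Borel function $h$ with $|h|\le1$, Bessel's inequality for the Hermite polynomials gives the pointwise bound
\begin{equation}\label{Herm}
\|\nabla^l(h*\Phi_\tau)\|_\HS\le\sqrt{l!}\;\tau^{-l}.
\end{equation}
Put $f=h*\Phi_\sigma$ and $Y_u=\sqrt u\,V_J+\sqrt{1-u}\,W_J$, $0<u<1$. Gaussian integration by parts yields
$$
\frac d{du}\,\E f(Y_u)=\frac1{2u}\sum_{k\in J}e_k,\qquad
e_k=\E\big[\ip{aX}{\nabla\psi(aX)}-a^2\,\Tr\nabla^2\psi(aX)\big].
$$
In the $k$-th term we abbreviate $X=X_k$, $a=\sqrt u\,t_k$ and $\psi(x)=\E f(x+Y_u-aX)$.

Expand $\nabla\psi$ and $\nabla^2\psi$ at the origin, with integral remainders containing $\nabla^4\psi$. By isotropy, the only polynomial term that survives is $\frac12a^3\ip{\nabla^3\psi(0)}{\Gamma_k}$. Replace $\nabla^3\psi(0)$ in it by $\E\nabla^3\psi(aX)=\E\nabla^3f(Y_u)$, at the cost of one more remainder. We obtain
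\begin{align*}
e_k={}&\frac{a^3}2\,\ip{\E\nabla^3f(Y_u)}{\Gamma_k}\\
&+a^4\int_0^1\E\,\Big\langle\nabla^4\psi(vaX),\ \frac{(1-v)^2}2A_1(X)-(1-v)A_2(X)-\frac12A_3(X)\Big\rangle\,dv,
\end{align*}
where $A_1(X)=X^{\otimes4}$, $A_2(X)=I\otimes X^{\otimes2}$ and $A_3(X)=\Gamma_k\otimes X$. The tensor $\E\nabla^3f(Y_u)$ does not depend on $k$ and is bounded by \eqref{Herm}. So it suffices to show that
\begin{equation}\label{rem}
\big|\E\,\ip{\nabla^4\psi(vaX)}{A_i(X)}\big|\le cR_k,\qquad i=1,2,3 .
\end{equation}
For $R_k=\E|X|^4$, this follows from \eqref{Herm} and $\E\|A_i(X)\|_\HS\le\E|X|^4$.

In the bounded case, write $\psi=\psi_0*\Phi_\tau$ with $\tau^2=\sigma^2/2=1/72$ and $\|\nabla^4\psi_0\|_\HS\le c$. Then
$$
\nabla^4\psi(y)=\E_Z\,\nabla^4\psi_0(\tau Z)\,L_y(Z),\qquad
L_y(z)=\exp\Big(\frac{\ip yz}\tau-\frac{|y|^2}{2\tau^2}\Big),
$$
and $\E_ZL_y(Z)L_{y'}(Z)=e^{72\ip y{y'}}$. Hence the square of the left side of \eqref{rem} is at most
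$$
c\,\E_Z\big\|\E_XA_i(X)L_{vaX}(Z)\big\|_\HS^2\le c\,e^{72bt_k^2}\,\E\,|\ip{A_i(X)}{A_i(Y)}|,
$$
where $Y$ is an independent copy of $X$. With $\omega=\ip XY$, the last expectation equals $\E\omega^4$, $(\E\omega^2)^2$ and $\E\omega^3\,\E|\omega|$ for $i=1,2,3$, respectively. Each of these is at most $\E\omega^4=d^2m_4^4$.
\end{proof}

In what follows, $t_k=g_k/\sqrt n$ with $g\sim N(0,I)$ in $\R^n$.

\begin{corollary}\label{C72}
For every $J$, we have $\E_g\,\delta(J)\le c\beta_4/n$. If the $X_k$ are copies of $X$ and $|X|^2\le b\le n/144$, then $\E_g\,\delta(J)\le c\,m_4^2\,d/n$.
\end{corollary}

\begin{proof}
The variables $t_k^3$ are independent and centered. By Proposition \ref{P2},
$$
\E_g\Big\|\sum_{k\in J}t_k^3\,\Gamma_k\Big\|_\HS^2\le\frac{15\beta_4}{n^2}.
$$
Here $\sqrt{\beta_4}\le\beta_4$, and in the second case $\sqrt{\beta_4}\le d\,m_4^2$. Finally, $\E g_k^4\,e^{g_k^2/4}\le c$.
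\end{proof}

\begin{lemma}\label{L73}
Let $J_0$ contain at least $n/6$ indices, and let $J$ be its complement. Then
$$
\E_\theta\,\rho(S_\theta,Z)\le\E_g\,\rho(V_J+V_{J_0},V_J+W_{J_0})+\E_g\,\delta(J)+\frac cn .
$$
\end{lemma}

\begin{proof}
For $\theta=g/|g|$, scale invariance gives $\rho(S_\theta,Z)=\rho(V_J+V_{J_0},W_J+W_{J_0})$. Insert the intermediate vector $V_J+W_{J_0}$. If $\sum_{k\in J_0}t_k^2\ge\sigma^2$, its distance from $W_J+W_{J_0}$ is at most $\delta(J)$. By Chebyshev's inequality, this condition fails with probability at most $c/n$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Since $\beta_4\ge1$, we may assume that $n\ge12$. Divide the indices into three sets $J_0,J_1,J_2$ with at least $n/4$ elements each, and put $J=J_1\cup J_2$.

We pass to sums with random signs by swapping each summand with an independent copy, as is also done in [Z]. Let $Y_k$ be independent copies of $X_k$, and put $D_k=(X_k-Y_k)/2$. With independent symmetric signs $\ep_k$, the vector $V_J$ has the same law as $U_1+U_2$, where
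$$
U_j=\sum_{k\in J_j}t_k\,\frac{X_k+Y_k}2+\frac1{\sqrt n}\sum_{k\in J_j}g_k\ep_kD_k .
$$
Introduce
$$
\Sigma_j=\frac1n\sum_{k\in J_j}D_kD_k^T,\qquad\Lambda_j=\frac1{n^2}\sum_{k\in J_j}|D_k|^4 .
$$
Then $\E\Sigma_j\ge\frac18I$ and $\E\|\Sigma_j-\E\Sigma_j\|_\HS^2\le\E\Lambda_j\le\beta_4/n$. Hence the event
$$
\Omega=\{\Sigma_1\ge\sigma^2I,\ \Sigma_2\ge\sigma^2I\}
$$
has probability at least $1-c\beta_4/n$.

Fix the pairs $(X_k,Y_k)$, $k\in J$, in $\Omega$, and discard zero vectors $D_k$. For each $j$, the vectors $x_k=\Sigma_j^{-1/2}D_k/\sqrt n$, $k\in J_j$, satisfy the hypothesis of Proposition \ref{P4}, with $c_k\le36|D_k|^2/n$. Given $g$, the first sum in $U_j$ is a non-random shift. Apply $\Sigma_j^{1/2}$ and this shift to the measures in that proposition. We obtain the noise
$$
\xi_j=\frac1{\sqrt n}\sum_{k\in J_j}c_k^{7/2}\zeta_kD_k
$$
of size at most $c\Lambda_j$, and a Gaussian measure $\gamma_j$ with covariance at least $\Sigma_j$, such that
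$$
\eta_j=\|\Law(U_j+\xi_j)-\gamma_j\|_\TV\quad\text{satisfies}\quad\E_g\,\eta_j\le c\sqrt{\Lambda_j}.
$$
The variables $\eta_1$ and $\eta_2$ depend on disjoint groups of weights. Therefore $\E_g\,\eta_1\eta_2\le c\,(\Lambda_1+\Lambda_2)$.

Apply Lemma \ref{L62} conditionally on the pairs and on $g$, and then average, using the trivial bound outside $\Omega$. This gives
$$
\E_g\,\rho(V_J+V_{J_0},V_J+W_{J_0})\le c\,\E_g\,\delta(J_0)+c\,\E(\Lambda_1+\Lambda_2)+\P(\Omega^c).
$$
Corollary \ref{C72} and Lemma \ref{L73} complete the proof. \qed

\section{Identically distributed summands}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that each of the three terms in the bound is smaller than a suitable absolute constant. In particular, $n\ge30$, $d\le n$, $b\le n/144$, and $b\log^2n/n$ is as small as needed.

\smallskip
\emph{The bounded case.} Suppose that $|X|^2\le b$ a.s. Divide the indices into five sets $J_0,\dots,J_4$ with at least $n/6$ elements each, and let $J$ be the complement of $J_0$. For $1\le j\le4$, let $\bar X_j$ be the average of the $X_k$ over $J_j$, and put
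$$
\Sigma_j=\frac1n\sum_{k\in J_j}(X_k-\bar X_j)(X_k-\bar X_j)^T .
$$
Choose at least $n/18$ disjoint pairs $\{k,l\}$ in $J_j$. The matrix $n\Sigma_j$ dominates the sum over these pairs of $\frac12(X_k-X_l)(X_k-X_l)^T$. These summands are independent, with mean $I$ and norm at most $2b$.

We use the matrix Chernoff inequality [T]: a sum of independent positive semidefinite $d\times d$ matrices of norm at most $R$, whose expectation is at least $\mu I$, dominates $\frac\mu2I$ with probability at least $1-de^{-\mu/(8R)}$. Thus the event $\Omega$ that $\Sigma_j\ge\sigma^2I$ for all $j$ satisfies
$$
\P(\Omega^c)\le4d\,e^{-n/(288b)}\le\frac cn .
$$

Let $\pi_j$ be independent uniform permutations of the sets $J_j$. By exchangeability, $V_J$ has the same law as $U_1+\dots+U_4$, where
$$
U_j=\bar X_j\sum_{k\in J_j}t_k+\frac1{\sqrt n}\sum_{k\in J_j}g_k\,(X_{\pi_j(k)}-\bar X_j).
$$
Fix the vectors $X_k$, $k\in J$, in $\Omega$. Proposition \ref{P5} applies to $x_k=\Sigma_j^{-1/2}(X_k-\bar X_j)/\sqrt n$ with $\lambda=144b/n$. It provides the noise $\xi_j=\alpha\Sigma_j^{1/2}Z$ and a Gaussian measure $\gamma_j$ with covariance $(1+\alpha^2)\Sigma_j$, for which $\E_g\,\eta_j\le c\sqrt{b\log n/n}$. Since $\Tr\Sigma_j\le b\le n$, the size of $\xi_j$ is at most $d/n$.

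The four variables $\eta_j$ depend on disjoint groups of weights. As in Section 8, Lemma \ref{L62} gives
$$
\E_g\,\rho(V_J+V_{J_0},V_J+W_{J_0})\le c\,\E_g\,\delta(J_0)+c\,\frac dn+c\,\Big(\frac{b\log n}n\Big)^2+\P(\Omega^c).
$$
The bounded case now follows from Corollary \ref{C72}, Lemma \ref{L73} and $m_4\ge1$.

\smallskip
\emph{The general case.} Put $\delta=\E\,(n+|X|^2)1_{\{|X|^2>b\}}$ and $q=\P\{|X|^2>b\}\le\delta/n$. We may assume that $\delta\le1/10$. Let $\widetilde X$ have the law of $X$ given $|X|^2\le b$, with mean $a$ and covariance matrix $C$. Since $X$ is isotropic,
$$
|a|\le2\delta,\qquad\|C-I\|_\HS\le2q\sqrt d+2\delta+4\delta^2\le5\delta .
$$
Thus $\widehat X=C^{-1/2}(\widetilde X-a)$ is isotropic, and $|\widehat X|^2\le8b$.

Let $\widetilde Y$ be an independent copy of $\widetilde X$. The variable $\ip{\widetilde X-a}{\widetilde Y-a}$ is a signed sum of $\ip{\widetilde X}{\widetilde Y}$ and three of its conditional expectations. So its $L^4$-norm is at most $c\sqrt d\,m_4$. By \eqref{tens} and $\|C^{-1}\|\le2$, the functional $m_4$ of $\widehat X$ is at most $c\,m_4$.

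Let $\widehat S_\theta$ be the weighted sum of independent copies of $\widehat X$. The vectors $S_\theta$ and $C^{1/2}\widehat S_\theta+a\sum\theta_k$ can be coupled so as to agree with probability at least $1-nq$. By \eqref{Pin},
$$
\rho(S_\theta,Z)\le\rho(\widehat S_\theta,Z)+c\delta\,\Big(1+\Big|\sum_k\theta_k\Big|\Big).
$$
Since $\E_\theta|\sum\theta_k|\le1$, it remains to apply the bounded case to $\widehat X$.
\end{proof}

To deduce \eqref{C1} and \eqref{C2}, take $b=2d$ and use the bounds $m_4^2\le2\sqrt d$ and $m_4^2\le M_4^4$ of Proposition \ref{P2}. Put $x=d\log^2n/n$. If $d\le n/\log^4n$ or $d\le n^{2/3}$, then $x^2\le cd/n$. If $d>n^{2/3}$, then \eqref{C1} is trivial, and $\min(1,x^2)\le x\le cd\log^2(2d)/n$.

\section{Lower bounds}

In each of the following examples the summands are independent copies of an isotropic vector $X$.

\begin{proposition}\label{P10}
{\rm (a)} For all $d$ and $n$, there is $X$ with $\E|X|^4=d^2+n-1$ such that $\rho(S_\theta,Z)\ge\frac14$ for all $\theta$.

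{\rm (b)} For $d\ge4$, there is $X$ with $|X|^2=d$ such that, for all $n\ge d$,
$$
\E_\theta\,\rho(S_\theta,Z)\ge1-c\,\frac{n^2}{d^3}.
$$

{\rm (c)} For all $d$, there is $X$ with $|X|^2\le2d$ and $M_4^4\le6$ such that, for all $n$ and $\theta$,
$$
\rho(S_\theta,Z)\ge\frac3{32}-44\,\frac nd .
$$
\end{proposition}

For large $d$, choose $n=d^2$ in (a), a small multiple of $d^{3/2}$ in (b), and a small multiple of $d$ in (c). The distance then stays bounded away from zero. This gives the three lower bounds on the best constants stated in the Introduction. Part (a) also shows that the best $C_d$ in \eqref{KS} is bounded below by an absolute constant.

\begin{proof}
(a) Let the coordinates of $X$ be independent. The first takes the values $\pm\sqrt n$ with probability $\frac1{2n}$ each and is zero otherwise, and the others are symmetric signs. Then $S_\theta$ lies in the hyperplane $\{x_1=0\}$ with probability at least $(1-\frac1n)^n\ge\frac14$.

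(b) Let $X$ be uniform on the $2d$ points $\pm\sqrt d\,e_j$. Consider the convex function $F(x)=\sum x_j^4$. The variable $F(Z)$ has mean $3d$ and variance $96d$, while
$$
\E F(S_\theta)=3d+d(d-3)\sum_k\theta_k^4\ge3d+h,\qquad h=\frac{d(d-3)}n .
$$
The fourth powers of two coordinates of $S_\theta$ have non-positive covariance. Indeed, in the expansion of their product, terms sharing an index $k$ vanish, whereas they would have non-negative expectation for independent coordinates. The other terms are the same in both cases. Rosenthal's inequality for the eighth moment of one coordinate therefore gives
$$
\Var\,F(S_\theta)\le cd\,\Big(1+d^3\sum_k\theta_k^8\Big).
$$
As $\E_\theta\sum\theta_k^8\le105/n^3$, the average of this variance is at most $cd$. Apply Chebyshev's inequality to both laws on the convex set $\{F\le3d+h/2\}$.

(c) Let $X=\sqrt2\,\chi\,\ep$, where $\chi$ is uniform on $\{0,1\}$ and $\ep$ is an independent uniform point of $\{-1,1\}^d$. Given $\chi_1,\dots,\chi_n$, the variable $|S_\theta|^2$ has mean $d(1+w)$ and variance at most $8d$, where $w=\sum\theta_k^2(2\chi_k-1)$. The variable $w$ is symmetric, with $\E w^2\ge1/n$ and $\E w^4\le3(\E w^2)^2$. By the Paley--Zygmund inequality, $\P\{w\ge1/(2\sqrt n)\}\ge\frac3{32}$. For the ball $A=\{|x|^2\le d+d/(4\sqrt n)\}$, Chebyshev's inequality now yields
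$$
\P\{S_\theta\notin A\}\ge\frac3{32}\Big(1-\frac{128n}d\Big),\qquad\P\{Z\notin A\}\le\frac{32n}d . \qedhere
$$
\end{proof}

\end{document}
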